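\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}\newcommand\ZZ{\mathbb{Z}}
\newcommand\Nb{\operatorname{Nb}}\newcommand\vol{\operatorname{vol}}
\newcommand\rk{\operatorname{rk}}\newcommand\cx{\operatorname{cx}}
\newcommand\GL{\operatorname{GL}}\newcommand\SL{\operatorname{SL}}
\newcommand\one{\mathbf{1}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{rem}{\medskip\noindent{\bf Remark.}}{\medskip}

\begin{document}
\title{Dualizing one factor of a tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ and $W$ be irreducible representations of a complex simple
group. The multiplicities in $V\otimes W$ and in $V^*\otimes W$ have the
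same sum and the same sum of squares, and for special $V$ they coincide
up to order. We compare them for arbitrary $V$ and $W$. We prove that
the two lists always agree up to explicit factors depending only on the
group, and we give product formulas for the order of magnitude of the
number of isotypic components and of the largest multiplicity. For
$\GL_n(\CC)$, we show that these factors must grow at least
exponentially with $n$. We also prove that, for $n\geq 5$, the two known
sum rules span all the identities of the form
$\sum_\nu f(c_{\lambda\mu}^\nu)=\sum_\nu f(c_{\lambda^*\mu}^\nu)$.
\end{abstract}

\section{Introduction}

This article is about the effect of dualizing one factor on the
decomposition of a tensor product. Let $G$ be a simply connected complex
simple group of rank $r$, with $m$ positive roots. For a dominant weight
$\lambda$, let $V(\lambda)$ be the irreducible module of highest weight
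$\lambda$, and let $V(\lambda^*)$ be its dual. Write
$$
V(\lambda)\otimes V(\mu)=\bigoplus_\nu c_{\lambda\mu}^\nu V(\nu).
$$
In type $A$ we work indifferently with $\SL_n(\CC)$ or $\GL_n(\CC)$, and
the $c_{\lambda\mu}^\nu$ are the Littlewood-Richardson coefficients.
Pelletier and Ressayre \cite[Problem~1]{PR} raised the following problem
for $\GL_n(\CC)$.

\medskip
\noindent{\bf Problem.} How are the multisets $\{c_{\lambda\mu}^\nu\}_\nu$
and $\{c_{\lambda^*\mu}^\nu\}_\nu$ related?
\medskip

Set $\Nb(c_{\lambda\mu}^\bullet>c)=\#\{\nu\,:\,c_{\lambda\mu}^\nu>c\}$ and
$$
N(\lambda,\mu)=\Nb(c_{\lambda\mu}^\bullet>0),\qquad
M(\lambda,\mu)=\max_\nu c_{\lambda\mu}^\nu,\qquad
S_k(\lambda,\mu)=\sum_\nu (c_{\lambda\mu}^\nu)^k.
$$
Two general relations are known, both found in the work of Coquereaux and
Zuber (\cite[Theorem~1]{CZ1} and \cite[Section~1.1]{CZ2}):
\begin{equation}\label{eq:CZ}
S_1(\lambda,\mu)=S_1(\lambda^*,\mu),\qquad
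S_2(\lambda,\mu)=S_2(\lambda^*,\mu).
\end{equation}
For $\SL_3(\CC)$ the two multisets are equal \cite{CZ2}. Pelletier and
Ressayre conjectured that they are equal for $\GL_n(\CC)$ as soon as
$\lambda_2=\cdots=\lambda_{n-1}$, and Grinberg \cite{Gr} proved it.
Equality fails in general. For instance, with $n=5$, $\lambda=(3,3,2)$
and $\mu=(4,4,1)$, one has $N(\lambda,\mu)=34$ and $N(\lambda^*,\mu)=33$
\cite[Section~7.2]{PR}.

Our first result says that the symmetry holds for all groups and all
weights, up to bounded factors. Let $\rho$ be the sum of the fundamental
weights. Let $v_G$ be the volume of the convex hull of its Weyl group
orbit, the root lattice having covolume $1$.

\begin{theo}\label{th:comp}
Let $\lambda$ and $\mu$ be any dominant weights of $G$.
\begin{enumerate}
\item The largest multiplicity is at most $2^m$ times the average
nonzero multiplicity:
$N(\lambda,\mu)\,M(\lambda,\mu)\leq 2^m S_1(\lambda,\mu)$.
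\item The ratios $N(\lambda,\mu)/N(\lambda^*,\mu)$ and
$M(\lambda,\mu)/M(\lambda^*,\mu)$ lie in $[2^{-m},2^m]$.
\item With $C=2^{2m+1}$, for every real $c\geq 0$,
$$
\Nb(c_{\lambda^*\mu}^\bullet>c/C)\ \geq\ \Nb(c_{\lambda\mu}^\bullet>c)/C.
$$
\item $N(\lambda,\mu)\leq\binom mr\,v_G\,N(\lambda^*,\mu)$.
\end{enumerate}
\end{theo}

Exact formulas for these functions quickly become unwieldy. Already for
$n=4$ and $\lambda_2=\lambda_3$, the formula for $N$ in \cite{PR} has 205
pieces. Their order of magnitude, on the other hand, is simple. Encode
$(\lambda,\mu)$ by the vector $z\in\NN^{2r}$ of the Dynkin labels of the
two weights. We write $A\asymp B$ if $A/B$ lies between two positive
constants depending only on $G$.

\begin{theo}\label{th:prod}
There are integers $\rk(I)$ and $\cx(I)$, indexed by the subsets $I$ of
$\{1,\dots,2r\}$, with the following property. Let $z\in\NN^{2r}$, choose
a permutation $\sigma$ such that
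$z_{\sigma(1)}\geq\cdots\geq z_{\sigma(2r)}$, and set
$I_k=\{\sigma(1),\dots,\sigma(k)\}$. Then
$$
N(z)\asymp\prod_{k=1}^{2r}(1+z_{\sigma(k)})^{\rk(I_k)-\rk(I_{k-1})},
\qquad
M(z)\asymp\prod_{k=1}^{2r}(1+z_{\sigma(k)})^{\cx(I_k)-\cx(I_{k-1})}.
$$
\end{theo}

The integers $\rk(I)$ and $\cx(I)$ are defined in Section~\ref{sec:model}.
They are the rank and the complexity of the product of two flag varieties
attached to $I$, which were studied by Panyushev \cite{Pa}. We do not use
this interpretation. For $\SL_3(\CC)$, the second estimate corresponds to
the exact formula $M(z)=1+\min_i z_i$ (see \cite[Section~2.1]{CZ2}).

\bigskip
In the example above, the numbers of components differ only by one. This
is misleading: the constants in Theorem~\ref{th:comp} cannot be
subexponential in the rank.

\begin{theo}\label{th:exp}
Let $n\geq 4$ and $d=\lfloor n/2\rfloor$. The suprema being taken over
the pairs of dominant weights of $\GL_n(\CC)$, we have
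$$
\frac1{2^{d-1}}\binom{2d-2}{d-1}\ \leq\
\sup\frac{N(\lambda^*,\mu)}{N(\lambda,\mu)}\ \leq\
n^{n-2}\Big(\frac{en}2\Big)^{n-1},
\qquad
\sup\frac{M(\lambda^*,\mu)}{M(\lambda,\mu)}\ \geq\
\frac{(d/2)^{d-1}}{(d-1)!}.
$$
\end{theo}

The two lower bounds are $2^{n/2-o(n)}$ and $(e/2)^{n/2-o(n)}$. They come
from a limit theorem (Proposition~\ref{prop:limit}), by which the problem
contains the comparison of the sum and the difference of two weight
polytopes.

\bigskip
We then return to exact identities. Coquereaux and Zuber observed that
\eqref{eq:CZ} does not extend to higher powers \cite{CZ3}. We show that it
has no extension of this kind at all.

\begin{theo}\label{th:only}
Fix $n\geq 5$, and let $f:\NN\to\CC$ satisfy $f(0)=0$. The identity
$$
\sum_\nu f(c_{\lambda\mu}^\nu)=\sum_\nu f(c_{\lambda^*\mu}^\nu)
$$
holds for all dominant weights $\lambda,\mu$ of $\GL_n(\CC)$ if and only
if $f$ is a linear combination of $c\mapsto c$ and $c\mapsto c^2$.
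\end{theo}

The two multisets can even be almost disjoint. In the next statement, note
that $2+2+5=1+4+4$ and $2^2+2^2+5^2=1^2+4^2+4^2$, as \eqref{eq:CZ}
requires.

\begin{prop}\label{prop:disjoint}
Let $n=5$, $\lambda=(b+1,b+1,b)$ and $\mu=(2t,t,1)$, with $t$ large enough
in terms of $b$. Up to $O(b^2)$ entries, the list of nonzero
multiplicities consists of $b^3/6$ copies of $(2,2,5)$ for
$V(\lambda)\otimes V(\mu)$, and of $b^3/6$ copies of $(1,4,4)$ for
$V(\lambda)^*\otimes V(\mu)$.
\end{prop}

\begin{rem}
Two points are not settled here. We do not close the gap between the two
bounds for $N$ in Theorem~\ref{th:exp}, and we prove
Theorem~\ref{th:only} only in type $A$ with $n\geq5$. See
Section~\ref{sec:questions}.
\end{rem}

\section{Generalities on the functions $N$, $M$ and $S_k$}

When $(\lambda,\mu)$ is understood, we write $N,M,S_k$ for the values at
$(\lambda,\mu)$, and $N^*,M^*$ for the values at $(\lambda^*,\mu)$. The
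Cauchy-Schwarz inequality gives $S_1^2\leq NS_2$, and clearly
$S_2\leq MS_1$. By \eqref{eq:CZ}, the same inequalities hold with $N^*$
and $M^*$. Hence
\begin{equation}\label{eq:cross}
N^*\geq\frac{S_1^2}{S_2}\geq\frac{S_1}{M},\qquad
M^*\geq\frac{S_2}{S_1}\geq\frac{S_1}{N}.
\end{equation}

We use three classical facts. In the first two, $E$ is a finite
dimensional module of a connected reductive group, and $E_\eta$ is its
weight space of weight $\eta$.

\begin{enumerate}
\item[(A)] The multiplicity of $V(\nu)$ in $E\otimes V(\mu)$ is at most
$\dim E_{\nu-\mu}$.

\item[(B)] Let $L$ be a standard Levi subgroup. Assume that the Dynkin
labels of $\mu$ at the simple roots outside $L$ are large enough in terms
of $E$. Then $E\otimes V(\mu)$ and the $L$-module $E\otimes V_L(\mu)$ have
the same highest weights, with the same multiplicities. Indeed, in the
Brauer-Klimyk formula each $\mu+\eta+\rho$, with $\eta$ a weight of $E$,
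is then made dominant by the Weyl group of $L$. When $L$ is the maximal
torus, this says that equality holds in (A).

\item[(C)] Let $k\geq0$. Weyl's formula gives the character identity
$\chi_{(k+1)\lambda+k\rho}(g)=\chi_{k\rho}(g)\chi_\lambda(g^{k+1})$.
Therefore
\begin{equation}\label{eq:dilate}
V((k+1)\lambda+k\rho)\otimes V((k+1)\mu+k\rho)\simeq
\bigoplus_\nu c_{\lambda\mu}^\nu\;V(k\rho)\otimes V((k+1)\nu+k\rho).
\end{equation}
\end{enumerate}

\section{The polyhedral model}\label{sec:model}

Let $\beta_1,\dots,\beta_m$ be the positive roots, ordered by a reduced
word of the longest element of the Weyl group. For $x\in\RR^m$, set
$\pi(x)=\sum_kx_k\beta_k$. The following theorem is due to Berenstein and
Zelevinsky. We have included the dominance of the three weights among the
inequalities defining the cone.

\begin{theo}[{\cite[Theorem~2.2]{BZ}}]
There is a rational polyhedral cone
$\mathcal C\subset\RR_{\geq0}^{2r}\times\RR_{\geq0}^m$, on which
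$\lambda+\mu-\pi(x)$ is dominant, such that for all dominant weights
$\lambda,\mu,\nu$,
$$
c_{\lambda\mu}^\nu=
\#\{x\in\ZZ^m\,:\,(\lambda,\mu,x)\in\mathcal C,\ \pi(x)=\lambda+\mu-\nu\}.
$$
\end{theo}

Set $\Pi(z)=\{x\,:\,(z,x)\in\mathcal C\}$. The dominance condition shows
that $\Pi(z)$ is bounded and that $\Pi(0)=\{0\}$. Since
$c_{\lambda\mu}^{\lambda+\mu}=1$, every $\Pi(z)$ with $z\geq 0$ contains
$0$. For $z\in\NN^{2r}$,
\begin{equation}\label{eq:count}
S_1(z)=\#\big(\Pi(z)\cap\ZZ^m\big),\qquad
N(z)=\#\,\pi\big(\Pi(z)\cap\ZZ^m\big).
\end{equation}
The inclusion $\Pi(z)+\Pi(z')\subset\Pi(z+z')$ gives the usual
monotonicity property
\begin{equation}\label{eq:mono}
c_{\lambda'\mu'}^{\nu'}\neq0\quad\Longrightarrow\quad
c_{\lambda+\lambda',\,\mu+\mu'}^{\nu+\nu'}\geq c_{\lambda\mu}^\nu.
\end{equation}
In particular, $N(z)$ is nondecreasing in each coordinate of $z$.

Fix finitely many nonzero integer points $(z^s,x^s)$ generating
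$\mathcal C$. Each $z^s$ is nonzero. For $I\subset\{1,\dots,2r\}$, let
$F_I\subset\RR^m$ be the span of those $x^s$ for which $z^s$ is supported
in $I$. We define
$$
\rk(I)=\dim\pi(F_I),\qquad \cx(I)=\dim F_I-\dim\pi(F_I).
$$

\section{The case of an arbitrary simple group}

\subsection{A doubling argument}

The idea is borrowed from the packing arguments of convex geometry: one
large fiber of $\pi$ produces many large fibers in the doubled polytope.
Formula \eqref{eq:dilate} replaces the homogeneity of the volume.

\begin{proof}[Proof of Theorem~\ref{th:comp}, assertions 1 to 3]
Choose $\nu_0$ such that $c_{\lambda\mu}^{\nu_0}=M$. For each of the $N$
weights $\nu$ with $c_{\lambda\mu}^\nu\neq0$, two applications of
\eqref{eq:mono} give
$c_{2\lambda+\rho,\,2\mu+\rho}^{\nu_0+\nu+2\rho}\geq M$. Thus
$$
S_1(2\lambda+\rho,2\mu+\rho)\geq NM.
$$
On the other hand, by (A), each $V(\rho)\otimes V(2\nu+\rho)$ is a sum of
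at most $\dim V(\rho)=2^m$ irreducible modules. So \eqref{eq:dilate} with
$k=1$ gives $S_1(2\lambda+\rho,2\mu+\rho)\leq2^mS_1$. This proves
assertion~1.

Together with \eqref{eq:cross}, assertion~1 gives $N^*\geq2^{-m}N$ and
$M^*\geq2^{-m}M$. Exchanging $\lambda$ and $\lambda^*$, we get
assertion~2.

For assertion~3 we may assume that $c<M$. Set $\theta=S_1/(2N^*)$. By
assertion~1 for $(\lambda^*,\mu)$ and assertion~2,
$$
\theta\geq2^{-m-1}M^*\geq M/C>c/C.
$$
The multiplicities $c_{\lambda^*\mu}^\nu\leq\theta$ add up to at most
$S_1/2$. Hence the number of the other ones is at least
$S_1/(2M^*)\geq2^{-m-1}N^*\geq N/C$. Since
$N\geq\Nb(c_{\lambda\mu}^\bullet>c)$, assertion~3 follows.
\end{proof}

\subsection{Volumes}

We use an inequality of Rogers and Shephard \cite{RS2}. Let $K$ be a convex
body of dimension $\delta$, and let $p$ be a linear map onto a space of
dimension $r$. Let $h$ be the largest $(\delta-r)$-dimensional volume of a
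fiber of $p|_K$, the measures being normalized so that Fubini's formula
holds. Then
\begin{equation}\label{eq:RS}
h\cdot\vol p(K)\leq\binom\delta r\vol K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:comp}, assertion 4]
Let $z$ encode $(\lambda,\mu)$, let $\one$ encode $(\rho,\rho)$, and set
$z'=z+\one$ and $K=\Pi(z')$. The polytope $K$ contains $0$ and a small
positive multiple of each $x^s$. So it is a convex body in
$F=F_{\{1,\dots,2r\}}$. Set $\delta=\dim F\leq m$.

Let $\alpha_i$ and $\varpi_i$ be the simple roots and the fundamental
weights. As $V(2\varpi_i-\alpha_i)$ occurs in
$V(\varpi_i)\otimes V(\varpi_i)$, the root $\alpha_i$ is the image under
$\pi$ of an integer point of $\Pi(\varpi_i,\varpi_i)$. Hence $\pi$ maps
$F\cap\ZZ^m$ onto the root lattice. We normalize the volumes by these two
lattices and by the kernel of this map.

Since $\one=\sum_i(\varpi_i,\varpi_i)$, we also get
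$$
\pi(K)\supset\pi\big(\Pi(z)\cap\ZZ^m\big)+\sum_i[0,1]\,\alpha_i.
$$
The right-hand side is a union of $N$ distinct lattice translates of a
fundamental domain of the root lattice. Thus $\vol\pi(K)\geq N$. Let $h$
be the largest volume of a fiber of $\pi|_K$. By \eqref{eq:RS},
$$
\frac{\vol K}h\geq\binom mr^{-1}N.
$$

Let the integer $k$ tend to infinity. Then $S_1(kz')\sim k^\delta\vol K$.
The fibers of $kK$ are convex, of diameter $O(k)$ and of volume at most
$k^{\delta-r}h$. So they contain at most $k^{\delta-r}(h+o(1))$ integer
points, uniformly in the fiber. This bounds $M(kz')$, and
\eqref{eq:cross} yields
$$
N^*(kz')\geq\frac{S_1(kz')}{M(kz')}\geq
k^r\Big(\binom mr^{-1}N-o(1)\Big).
$$

In the other direction, $V(k\rho)$ has $k^r(v_G+o(1))$ distinct weights.
Using monotonicity, then \eqref{eq:dilate} for $(\lambda^*,\mu)$ together
with (A), we obtain
$$
N^*(kz')\leq N^*\big((k+1)z+k\one\big)\leq k^r(v_G+o(1))\,N^*(z).
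$$
Comparing the two estimates gives the assertion.
\end{proof}

\subsection{Product formulas}

\begin{lem}\label{lem:prod}
Let $p$ be either $\pi$ or the identity of $\RR^m$. With the notation of
Theorem~\ref{th:prod}, set $d_k=\dim p(F_{I_k})$. Then
$$
\#\,p\big(\Pi(z)\cap\ZZ^m\big)\asymp
\prod_{k=1}^{2r}(1+z_{\sigma(k)})^{d_k-d_{k-1}}.
$$
\end{lem}

\begin{proof}
There are finitely many permutations, so we may fix $\sigma$. Set
$d=d_{2r}\leq m$. Choose generators $(z^{s_j},x^{s_j})$ and indices $k_j$,
for $1\leq j\leq d$, such that $z^{s_j}$ is supported in $I_{k_j}$ and
such that, for each $k$, the vectors $p(x^{s_j})$ with $k_j\leq k$ form a
basis of $p(F_{I_k})$. The product in the statement is
$\prod_j(1+z_{\sigma(k_j)})$.

Let $B$ be the largest coordinate of the vectors $z^s$. Take integers
$n_j$ with $0\leq n_j\leq z_{\sigma(k_j)}/(mB)$. Only the $j$ with
$k_j\geq i$ contribute to the coordinate $\sigma(i)$ of
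$\sum_jn_jz^{s_j}$, and each of them contributes at most
$z_{\sigma(i)}/m$. Hence $\sum_jn_jz^{s_j}\leq z$ coordinatewise, and
$\sum_jn_jx^{s_j}$ is an integer point of $\Pi(z)$. These points have
distinct images under $p$. This proves the lower bound.

For the upper bound, let $\ell_1,\dots,\ell_d$ be nonzero multiples of the
coordinate forms in the basis $(p(x^{s_j}))_j$, chosen to be integral on
$p(F_{I_{2r}}\cap\ZZ^m)$. Let $x\in\Pi(z)$, and write
$(z,x)=\sum_sy_s(z^s,x^s)$ with $y_s\geq0$. If $z^s$ is supported in
$I_{k_j-1}$, then $\ell_j(p(x^s))=0$. Otherwise $z^s_{\sigma(i)}\geq1$ for
some $i\geq k_j$, so $y_s\leq z_{\sigma(i)}\leq z_{\sigma(k_j)}$. Thus
$\ell_j(p(x))=O(z_{\sigma(k_j)})$. When $x$ is an integer point, the
numbers $\ell_j(p(x))$ are integers, and they determine $p(x)$. The upper
bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:prod}]
By \eqref{eq:count}, Lemma~\ref{lem:prod} estimates both $N(z)$ and
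$S_1(z)$. By Theorem~\ref{th:comp}, $S_1/N\leq M\leq2^mS_1/N$. Dividing
the two estimates gives the formula for $M(z)$.
\end{proof}

\section{A limit result}

In this section $n\geq2d$. We denote by $V(\cdot)$ the irreducible modules
of $\GL_n(\CC)$, and by $W(\cdot)$ those of $\GL_d(\CC)$. Fix two
partitions $\alpha$ and $\beta$ with at most $d$ parts, and set
$$
E=W(\alpha)\otimes W(\beta),\qquad E'=W(\alpha)^*\otimes W(\beta).
$$
For $b\geq0$, let $\lambda=(b+\alpha_1,\dots,b+\alpha_d)$ and
$\mu=(b+\beta_1,\dots,b+\beta_d)$.

\begin{prop}\label{prop:limit}
For each $c\geq1$, as $b$ tends to infinity,
\begin{align*}
\#\{\nu:c_{\lambda\mu}^\nu=c\}
&=\frac{b^d}{d!}\;\#\{\eta:\dim E_\eta=c\}+O(b^{d-1}),\\
\#\{\nu:c_{\lambda^*\mu}^\nu=c\}
&=\frac{b^d}{d!}\;\#\{\eta:\dim E'_\eta=c\}+O(b^{d-1}).
\end{align*}
Moreover, $M=\max_\eta\dim E_\eta$ and $M^*=\max_\eta\dim E'_\eta$ for $b$
large enough.
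\end{prop}

\begin{proof}
Consider the partitions $\tau$ with at most $d$ parts and
$\tau_1\leq\lambda_1$. Fix $D$ large in terms of $\alpha$ and $\beta$.
Call $\tau$ \emph{good} if $\tau_1\leq b-\alpha_1$ and
$\tau_i-\tau_{i+1}\geq D$ for $1\leq i\leq d$. There are
$b^d/d!+O(b^{d-1})$ good partitions, and $O(b^{d-1})$ other ones.

Assume that $c_{\lambda\mu}^\nu\neq0$. Then $\nu$ has at most $2d$ parts,
and $\nu_{d+1}\leq\lambda_1$ by Weyl's inequalities. Write
$\nu=(\nu',\tau)$, where $\nu'$ consists of the first $d$ parts. A
Littlewood-Richardson tableau of shape $\nu/\lambda$ gives one whose shape
is the disjoint union of $\nu'/\lambda$ and $\tau$. This is a bijection if
$\tau_1\leq\lambda_d$. Summing over the partitions $\xi$ with at most $d$
parts, we get
\begin{equation}\label{eq:two}
c_{\lambda\mu}^\nu\ \leq\ \sum_\xi c_{\lambda\xi}^{\nu'}c_{\xi\tau}^\mu
\ \leq\ \big[\,W(\lambda)\otimes W(\mu)\otimes W(\tau)^*:W(\nu')\,\big].
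\end{equation}
Indeed, the last multiplicity is the same sum taken over all dominant
weights $\xi$ of $\GL_d(\CC)$. The second inequality is an equality if
$\nu'_d\geq\lambda_1$, because $W(\nu')\otimes W(\lambda)^*$ is then a
polynomial module.

Now $W(\lambda)\otimes W(\mu)={\det}^{2b}\otimes E$. By (A), each $\tau$
contributes at most $\dim E$ weights $\nu$, with multiplicities at most
$\max_\eta\dim E_\eta$. Assume that $\tau$ is good. By (B), the nonzero
values of the right-hand side of \eqref{eq:two} are the weight
multiplicities of $E$. The corresponding $\nu'$ satisfy
$\nu'_d\geq2b-\tau_1\geq\lambda_1$. So $(\nu',\tau)$ is a partition, and
both inequalities in \eqref{eq:two} are equalities. This proves the claims
about $V(\lambda)\otimes V(\mu)$.

For the other product we use Koike's formula \cite{Ko}, which applies
because the lengths of $\lambda$ and $\mu$ add up to at most $n$. It says
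that the highest weights in $V(\lambda)^*\otimes V(\mu)$ have the form
$(\tau'_1,\dots,\tau'_d,0,\dots,0,-\tau_d,\dots,-\tau_1)$, for partitions
$\tau\subset\lambda$ and $\tau'\subset\mu$, and that the multiplicity is
$\sum_\xi c_{\xi\tau}^\lambda c_{\xi\tau'}^\mu$. Extending again the sum
to all dominant weights $\xi$, we get
$$
\sum_\xi c_{\xi\tau}^\lambda c_{\xi\tau'}^\mu\ \leq\
\big[\,E'\otimes W(\tau):W(\tau')\,\big].
$$
If $\tau$ is good, then $W(\lambda)\otimes W(\tau)^*$ is polynomial, so
equality holds. The highest weights of $E'\otimes W(\tau)$ are then
partitions, since $\tau_d\geq D$. We conclude by (A) and (B) as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
For $\SL_n(\CC)$, the number $v_G$ is the volume $n^{n-2}$ of the regular
permutohedron (see \cite{Po}). Moreover
$\binom mr\leq(em/r)^r=(en/2)^{n-1}$. So the upper bound is assertion~4 of
Theorem~\ref{th:comp}.

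For the lower bounds, apply Proposition~\ref{prop:limit} with
$\alpha=\beta=(t)$. Let first $b$, and then $t$, tend to infinity. Let
$\Delta$ be the standard simplex of dimension $d-1$ in $\RR^d$. The
weights of $E$ are the integer points of $t(\Delta+\Delta)$, and those of
$E'$ are the integer points of $t(\Delta-\Delta)$. We have
$\vol(\Delta+\Delta)=2^{d-1}\vol\Delta$, whereas
$\vol(\Delta-\Delta)=\binom{2d-2}{d-1}\vol\Delta$ by \cite{RS1}. This
gives the bound for $N^*/N$.

Finally, $\dim E'_0=\binom{t+d-1}{d-1}$. On the other hand, $\dim E_\eta$
counts the $y\in\NN^d$ of sum $t$ such that $y\leq\eta$. Such a $y$ is
determined by its entries at the $d-1$ smallest coordinates of $\eta$, and
these coordinates have mean at most $2t/d$. Thus
$\dim E_\eta\leq(1+2t/d)^{d-1}$, which gives the bound for $M^*/M$.
\end{proof}

\section{The case of $\GL_n(\CC)$ for $n\geq5$}

\subsection{A family of examples}

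Let $n\geq5$, and let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ be a
partition. We consider two situations, with $t$ large in terms of
$\lambda$:
\begin{itemize}
\item $H=\GL_2(\CC)$ and $\mu=(t,t,1)$;
\item $H$ is the diagonal torus $T$ of $\GL_2(\CC)$, and $\mu=(2t,t,1)$.
\end{itemize}
Set $L=H\times\GL_{n-2}(\CC)$. By (B), the multiplicities of
$V(\lambda)\otimes V(\mu)$ are those of the $L$-module
$V(\lambda)\otimes\CC^{n-2}$. By (B) and duality, the multiplicities of
$V(\lambda)^*\otimes V(\mu)$ are those of the $L$-module
$V(\lambda)\otimes(\CC^{n-2})^*$.

Under $\GL_2(\CC)\times\GL_{n-2}(\CC)$ we have
$V(\lambda)=\bigoplus_\kappa X(\kappa)\otimes V_{n-2}(\kappa)$, where
$X(\kappa)$ has character $s_{\lambda/\kappa}(x_1,x_2)$. Let $U_d$ be the
irreducible $\SL_2(\CC)$-module of dimension $d+1$, with $U_d=0$ for
$d<0$. A tableau of shape $\lambda/\kappa$ with entries $1$ and $2$ amounts
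to an intermediate partition whose parts vary in independent intervals.
Hence, as an $\SL_2(\CC)$-module,
\begin{equation}\label{eq:X}
X(\kappa)=U_{d_1}\otimes U_{d_2}\otimes U_{d_3},\qquad
d_i=\min(\lambda_i,\kappa_{i-1})-\max(\lambda_{i+1},\kappa_i),
\end{equation}
where $\kappa_0=\infty$ and $\lambda_4=0$. We set $X(\kappa)=0$ if
$\kappa\in\ZZ^3$ is not a partition. Then \eqref{eq:X} holds for every
$\kappa\in\ZZ^3$ with $\kappa_3\geq0$.

Let $g(\kappa,w)$ be the multiplicity in $X(\kappa)$ of $U_w$ if
$H=\GL_2(\CC)$, and of the weight $w$ if $H=T$. Let $(e_1,e_2,e_3)$ be the
standard basis of $\ZZ^3$, and set
$$
c^+(\nu,w)=\sum_{i=1}^3g(\nu-e_i,w),\qquad
c^-(\nu,w)=\sum_{i=1}^3g(\nu+e_i,w)\qquad(\nu\in\ZZ^3).
$$

\begin{lem}\label{lem:pm}
For every $c\geq1$,
$$
\#\{\nu:c_{\lambda\mu}^\nu=c\}-\#\{\nu:c_{\lambda^*\mu}^\nu=c\}
=\#\{(\nu,w):c^+(\nu,w)=c\}-\#\{(\nu,w):c^-(\nu,w)=c\}.
$$
\end{lem}

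\begin{proof}
The center of $\GL_2(\CC)$ acts on $X(\kappa)$ by a character depending
only on $|\kappa|$. So, for $n=5$, Pieri's rule shows that the
multiplicities of the two $L$-modules are the $c^+(\nu,w)$ and the
$c^-(\nu,w)$ with $\nu$ dominant.

If $\nu$ is not dominant, each sum has at most one nonzero term
$g(\kappa,w)$. This happens for $\nu=\kappa+e_{i+1}$ in $c^+$, and for
$\nu=\kappa-e_i$ in $c^-$, where $\kappa_i=\kappa_{i+1}$. The nondominant
$\nu$ therefore contribute equally to the two counts on the right.

For $n\geq6$ there are further components. In
$V(\lambda)\otimes\CC^{n-2}$ they come from adding a box in the fourth row
of $\kappa$, and their multiplicities are the $g(\kappa,w)$ with
$\kappa_3\geq1$. In $V(\lambda)\otimes(\CC^{n-2})^*$ they come from
lowering the last coordinate to $-1$, and their multiplicities are all the
$g(\kappa,w)$. Those with $\kappa_3=0$ are already counted, as
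$c^-(\kappa-e_3,w)$. So the two corrections are again equal.
\end{proof}

\subsection{Detecting a given multiplicity}

\begin{prop}\label{prop:top}
Let $n\geq5$ and $k\geq3$. There exist $\lambda$ and $\mu$ such that
$\#\{\nu:c_{\lambda\mu}^\nu=c\}-\#\{\nu:c_{\lambda^*\mu}^\nu=c\}$ is zero
for $c>k$ and positive for $c=k$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pm}, it is enough to study $c^+$ and $c^-$.

\medskip\noindent
{\it Case 1: $k=3$.} Take $H=\GL_2(\CC)$ and $\lambda=(3,3,2)$. Then
$X(\kappa)\neq0$ exactly when $\kappa$ is a partition contained in
$\lambda$ with $\kappa_1\geq2$. In that case $d_1=0$. So $g\leq1$ and
$c^\pm\leq3$.

The three modules $X(\nu-e_i)$ are all nonzero only for $\nu=(3,2,1)$. They
are then $U_1$, $U_1$ and $U_1\otimes U_2$, so $c^+(\nu,1)=3$. The three
modules $X(\nu+e_i)$ are all nonzero only for $\nu=(2,1,0)$. They are then
$U_1\otimes U_1$, $U_2$ and $U_0$, which have no common component. So
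$c^-\leq2$.

\medskip\noindent
{\it Case 2: $k=3j+3$ with $j\geq1$.} Take $H=\GL_2(\CC)$ and
$\lambda=(3,3,2)+j(3,2,1)$. Set $d_4=w$ and $s=(d_1+\cdots+d_4)/2$. By the
Clebsch-Gordan rule, if $\kappa_3\geq0$ and $s\in\ZZ$, then
$$
g(\kappa,w)=\max\Big(0,\,1+\min_{1\leq i\leq4}\min(d_i,\,s-d_i)\Big),
$$
and $g(\kappa,w)=0$ otherwise. Since $d_1\leq j$, we have $g\leq j+1$ and
$c^\pm\leq k$.

Subtracting $j(3,2,1)$ from $\lambda$, $j(2,1,0)$ from $\kappa$, and $j$
from $w$ lowers each $d_i$ and each $s-d_i$ by $j$. So the set
$\{g=j+1\}$ is a translate of the set $\{g=1\}$ of Case~1. A sum $c^\pm$
equals $k$ exactly when its three terms equal $j+1$. By Case~1, this
happens once for $c^+$ and never for $c^-$.

\medskip\noindent
{\it Case 3: $k=3a+\varepsilon$ with $a\geq1$ and $\varepsilon\in\{1,2\}$.}
Take $H=T$, $b=a+\varepsilon$ and $\lambda=(a+b,a+b,b)$. The module
$X(\kappa)$ vanishes unless $\kappa_1\leq a+b$ and $\kappa_3\geq0$. Under
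these two conditions,
$$
d_1=0,\qquad d_2=\kappa_1-\max(b,\kappa_2),\qquad
d_3=\min(b,\kappa_2)-\kappa_3.
$$
Then $g(\kappa,w)$ vanishes unless $w\equiv d_2+d_3\pmod 2$, in which case
$$
g(\kappa,w)=\max\Big(0,\,1+\min\Big(d_2,\,d_3,\,
\frac{d_2+d_3-|w|}2\Big)\Big).
$$
Hence $g\leq a+1$. Call $(\kappa,w)$ a \emph{peak} if $g(\kappa,w)=a+1$.
With $u=\kappa_2-\kappa_3-a$, the peaks are given by
$$
\kappa_1=a+b,\qquad\kappa_2\leq b,\qquad\kappa_3\geq0,\qquad
|w|\leq u,\qquad w\equiv u\pmod2.
$$
A sum $c^\pm$ larger than $3a$ must involve a peak. The formula for $g$
gives the following values around a peak $(\kappa,w)$:
$$
\begin{array}{l|l}
\kappa'&g(\kappa',w)\\\hline
\kappa+e_1-e_2,\ \ \kappa+e_1-e_3&0\\
\kappa+e_3-e_1&a\\
\kappa+e_2-e_1&a\text{ if }\kappa_2<b;\quad a-1\text{ if }\kappa_2=b\\
\kappa+e_2-e_3&0\text{ if }\kappa_3=0;\quad\text{otherwise }
 a+1\text{ if }\kappa_2<b,\ \ a\text{ if }\kappa_2=b\\
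\kappa+e_3-e_2&a+1\text{ if }|w|<u;\quad a\text{ if }|w|=u\geq1;\quad
 a-1\text{ if }u=0
\end{array}
$$
The sums involving this peak are the $c^+(\kappa+e_i,w)$ and the
$c^-(\kappa-e_i,w)$. The three sums $c^+(\kappa+e_1,w)$,
$c^-(\kappa-e_2,w)$ and $c^-(\kappa-e_3,w)$ each have a zero term.

Assume that $\varepsilon=2$. The table gives $c^+\leq3a+2$ and
$c^-\leq\max(3a+1,2a+2)=3a+1$. For the peak $\kappa=(a+b,b,0)$, $w=0$, we
have $u=2$, so $c^+(\kappa+e_3,w)=3a+2$. This settles $\varepsilon=2$.

Assume that $\varepsilon=1$. There are four peaks, and no two of them occur
in the same sum, since they differ in $|\kappa|$ or in $w$. The sums with a
zero term are thus at most $2a+1\leq3a$. The other ones are
$$
\begin{array}{l|ccc}
(\kappa_2,\kappa_3,w)&c^+(\kappa+e_2,w)&c^+(\kappa+e_3,w)&c^-(\kappa-e_1,w)
\\\hline
(a,0,0)&2a+1&3a&3a+1\\
(a+1,1,0)&3a&3a&3a\\
(a+1,0,\pm1)&2a&3a+1&3a
\end{array}
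$$
So $c^\pm\leq3a+1$. This value is taken twice by $c^+$ and once by $c^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:only}]
The functions $c$ and $c^2$ satisfy the identity by \eqref{eq:CZ}.
Conversely, let $f$ satisfy it. Subtracting a linear combination of $c$
and $c^2$, we may assume that $f(1)=f(2)=0$. If $f\neq0$, let $k\geq3$ be
minimal with $f(k)\neq0$. For the pair given by
Proposition~\ref{prop:top}, the two sides of the identity differ by a
positive integer multiple of $f(k)$. This is a contradiction.
\end{proof}

\subsection{Almost disjoint multisets}

\begin{proof}[Proof of Proposition~\ref{prop:disjoint}]
Here $H=T$ and $n=5$, so the multiplicities are the $c^\pm(\nu,w)$ with
$\nu$ dominant. Set $\gamma(0)=1$, $\gamma(1)=2$, and $\gamma(p)=0$ for the
other integers $p$. For $0\leq\kappa_3\leq\kappa_2\leq b$, formula
\eqref{eq:X} shows that $X(b+p,\kappa_2,\kappa_3)$ is
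$U_p\otimes U_{\kappa_2-\kappa_3}$ if $p\in\{0,1\}$, and is zero otherwise.

Let $\nu=(b+p,\nu_2,\nu_3)$ and $w$ satisfy
$$
\nu_3\geq1,\qquad\nu_2\leq b-1,\qquad|w|\leq\nu_2-\nu_3-2,\qquad
w\equiv p+\nu_2-\nu_3+1\pmod2.
$$
Then $c^\pm(\nu,w)=2\gamma(p)+\gamma(p\mp1)$. So $c^+$ takes the values
$2,5,2$ for $p=0,1,2$, and $c^-$ takes the values $1,4,4$ for $p=-1,0,1$.
Both vanish for the other values of $p$. For each $p$, there are
$b^3/6+O(b^2)$ triples $(\nu_2,\nu_3,w)$ as above.

Any other pair $(\nu,w)$ with $c^\pm(\nu,w)\neq0$ has bounded $p$, and
$(\nu_2,\nu_3,w)$ lies at bounded distance from the boundary of the
polytope $\{\nu_3\geq0,\ \nu_2\leq b,\ |w|\leq\nu_2-\nu_3\}$. There are
$O(b^2)$ such pairs.
\end{proof}

\section{Related questions}\label{sec:questions}

\subsection{The growth of the constants}

Theorem~\ref{th:exp} places the supremum of $N^*/N$ for $\GL_n(\CC)$
between $2^{n/2-o(n)}$ and $n^{2n+o(n)}$. Is it at most exponential in $n$?
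In view of Proposition~\ref{prop:limit}, a positive answer would be a
noncommutative version of the difference body inequality of \cite{RS1}. Our
proof cannot give it, since the fibers to which we apply \eqref{eq:RS} have
dimension of order $n^2$.

\subsection{Other groups}

The conclusion of Theorem~\ref{th:only} fails for $n\leq3$, where every $f$
satisfies the identity. For $n=4$, Coquereaux and Zuber expect that
$N=N^*$ \cite{CZ3}. This would be a third identity, so the assumption
$n\geq5$ is probably optimal. We have not determined the space of
identities for $\GL_4(\CC)$, nor in types $D_{2k+1}$ and $E_6$.

\end{document}
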